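\documentclass[prd,reprint,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\tr}{tr}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\X}{\mathcal{X}}

\begin{document}

\title{The optimal covert attack on quantum key distribution with untrusted detectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In detector-device-independent quantum key distribution, an untrusted Bell state measurement device sits inside the receiver's laboratory. Qi showed that, when the expected detection efficiency is low, this device can leak the key through the timing of the detections it reports. Here we determine how far such attacks reach. If the Bell states are announced, an attack with at most five photons per pulse reveals the whole key at every efficiency. If only the bases and detection times are announced, we find the exact asymptotic key rate of the efficient protocol at zero error rate. It is an explicit function of the overall detection probability $\eta$, and it is positive if and only if $\eta>\eta_*\approx0.824$. Both attacks reproduce the honest distribution of the users' data exactly. The matching security proof is composable, tolerates noise, and covers coherent attacks and devices with quantum memory. The result also gives the exact threshold of postselected one-sided device-independent BB84 for devices with memory, where the best attack known to us worked only up to $\eta=2/3$.
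\end{abstract}

\maketitle

\section{Introduction}

In quantum key distribution (QKD), Alice and Bob build a secret key from signals that pass through the hands of an eavesdropper, Eve \cite{BB84}. A security proof protects them only if their equipment obeys its model, and single-photon detectors often do not \cite{Lydersen10}. Measurement-device-independent (MDI) QKD \cite{Lo12} solves this problem by handing the detectors to an untrusted relay, at the cost of interfering light from independent sources. Detector-device-independent (DDI) QKD \cite{Gonzalez15,Lim14,Cao14} was proposed to avoid that cost. Bob writes his qubit onto Alice's photon and passes it to an untrusted Bell state measurement (BSM) device in his own laboratory.

Qi \cite{Qi15} showed that shielding this device is not enough. It can learn Bob's settings from Trojan horse light, and it can signal to Eve by choosing which detections to report. His attack is a relative of the memory attacks of Ref.~\cite{Barrett13}, and it requires a low expected efficiency. The later siphoning attack \cite{Boaron16} and blinding attacks \cite{Sajeed16} also hide in the loss, which must be at least $1/2$. This leaves open whether better efficiency restores security, and how good it must be.

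The same question arises in one-sided device-independent (DI) QKD when undetected rounds are announced and discarded. For memoryless devices, Branciard \emph{et al.} \cite{Branciard12} claimed security above an efficiency of $65.9\%$. Lobo, Balanz\'o-Juand\'o and Pironio \cite{Lobo26} recently found a gap in that proof and an attack for efficiencies up to $2/3$ (see also Ref.~\cite{Mothsara26}). With memory, the announcements violate the conditions of entropy accumulation \cite{DFR20}, and coherent attacks on postselected protocols can beat collective ones \cite{Sandfuchs23}. Recent one-sided proofs therefore keep the undetected rounds \cite{Masini24,Bluhm26}. A new preprint \cite{Memory26} treats memory effects in fully DI-QKD with random postselection, at low key rates. We know of no matching upper and lower bounds for a device with memory whose detection times are public.

In this paper we obtain such bounds. We first remove the assumption of low efficiency from Qi's result: the protocol he considered is insecure even without loss. We then consider the natural repair, in which Bob keeps the Bell states private. We construct an attack that combines a timing channel with partial interception and leaves no key for efficiencies up to about $82.4\%$. Finally we prove that, at zero error rate, no attack does better at any efficiency.

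Section~\ref{sec:2} fixes the model and states the results. Section~\ref{sec:3} gives the attacks, Sec.~\ref{sec:4} the security proof, and Sec.~\ref{sec:5} discusses countermeasures and limitations.

\section{DDI-QKD \& one-sided DI-QKD}
\label{sec:2}

Logarithms are to base two, $h$ is the binary entropy, and $[y]_+=\max(y,0)$.

In each of $n$ rounds, Alice encodes a uniform bit $a$ on a single photon. She uses the basis $Z$ with probability $1-\gamma$ and $X$ with probability $\gamma$. Bob independently draws a basis $\beta$ with the same probabilities and a uniform bit $b$. His trusted optics encode the corresponding BB84 state in the photon's path. The BSM device reports either no detection, written $\perp$, or a Bell state. We label a Bell state by its parities $r_Z$ and $r_X$, where $(-1)^{r_Z}$ and $(-1)^{r_X}$ are its eigenvalues for $Z\otimes Z$ and $X\otimes X$. Bob's raw outcome is $o=b\oplus r_\beta$ after a click and $o=\perp$ otherwise.

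In the honest implementation the rounds are independent. A click occurs with probability $\eta$, which includes all losses. Given a click, $o$ is distributed as the result of measuring Alice's qubit in the basis $\beta$, flipped with probability $e<1/2$. The other parity is uniform and independent of the remaining data.

As in Ref.~\cite{Qi15}, the BSM device is run by Eve's accomplice, Fred. The two may share any state, and Eve may attack all pulses jointly. Their systems have arbitrary finite dimension. Fred has quantum memory and may learn each of Bob's settings when it is applied, but he must report on one round before the next setting is applied. Nothing leaves Bob's laboratory except Bob's own announcements, which begin after round $n$. The device is not used again.

We consider two versions of the protocol.
\begin{itemize}
\item \emph{Public Bell states.} Bob announces his bases, which rounds clicked, and the Bell states. This is the protocol attacked in Ref.~\cite{Qi15}.
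\item \emph{Private Bell states.} Bob announces his bases and which rounds clicked.
\end{itemize}
In the second version, Bob's optics and Fred together form a black box with input $\beta$ and output $o$. This is postselected one-sided DI-QKD \cite{Branciard12} with memory allowed.

After these announcements the users may apply any classical post-processing, including two-way discussion. A protocol is $\varepsilon$-secure if, for every attack, the probability of not aborting times the trace distance from an ideal shared key is at most $\varepsilon$. A rate is achievable if some sequence of protocols yields that many key bits per round, with $\varepsilon$ and the honest abort probability tending to zero. Let $R(\eta,e)$ be the supremum of the achievable rates with private Bell states in the usual efficient limit $\gamma\to0$ \cite{Lo05}.

The attacks are stated for the phase encoder of Ref.~\cite{Lim14}, described below. The security proof holds for any encoder.

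\begin{theorem}\label{thm:1}
Suppose the Bell states are public. For every $\eta\le1$, $e$ and $\gamma$, there is an attack that gives Eve all of Bob's outcomes and leaves the joint distribution of the users' data unchanged. It uses at most five photons per pulse, all in the signal's spatial and temporal mode. Fred keeps no record of earlier rounds.
\end{theorem}

For $0<\eta<1$ define
\begin{equation}\label{eq:F}
F(\eta)=\max_{x>0}\Big[\eta\log\frac{x}{1+x/2}-(1-\eta)\log(1+x)\Big].
\end{equation}
The bracket is concave in $\log x$ and is stationary when
\begin{equation}\label{eq:stat}
(1-\eta)\frac{x}{1+x}+\eta\,\frac{x}{2+x}=\eta .
\end{equation}
With $s=\sqrt{\eta^2+(1-\eta)^2}$, the solution is $1+x=(\eta+s)/(1-\eta)$. From now on $x$ denotes this value. Substitution gives
\begin{equation}
F(\eta)=\eta-\eta\log\frac{1-\eta+s}{\eta}-(1-\eta)\log\frac{\eta+s}{1-\eta}.
\end{equation}
The function $F$ is convex, tends to $0$ and $1$ at the endpoints, and is negative at $1/2$. It therefore has a single zero in $(0,1)$, which is $\eta_*\approx0.824$.

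\begin{theorem}\label{thm:2}
Suppose the Bell states are private and $0<\eta<1$. Then
\begin{equation}\label{eq:main}
[F(\eta)-2\eta h(e)]_+\le R(\eta,e)\le[F(\eta)]_+ .
\end{equation}
In particular $R(\eta,0)=[F(\eta)]_+$, which is positive exactly when $\eta>\eta_*$. For arbitrary $\gamma$, no rate above $[\eta-h(\eta)]_+$ is achievable. Both upper bounds come from attacks that leave the joint distribution of the users' data unchanged.
\end{theorem}

\section{Covert attacks in DDI-QKD}
\label{sec:3}

Both attacks start by giving Fred Bob's setting together with Alice's undisturbed qubit. The siphoning attack \cite{Boaron16} reads the setting from several photons in one mode, but it succeeds only part of the time. A superposition of photon numbers always succeeds.

The encoder is a balanced beam splitter followed by a phase $\varphi\in\{0,\pi/2,\pi,3\pi/2\}$ in one arm. The four phases represent Bob's four states. The encoder acts as an isometry $U_\varphi$ that gives every incoming photon the path state $(\ket0+e^{i\varphi}\ket1)/\sqrt2$. Hence
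\begin{equation}
U_{\varphi'}^\dagger U_\varphi=\omega^{\hat n},\qquad \omega=\tfrac12\big(1+e^{i(\varphi-\varphi')}\big),
\end{equation}
where $\hat n$ is the photon number. Eve uses a lossless channel and re-encodes the polarization qubit as
\begin{equation}\label{eq:code}
\ket j\mapsto\frac{\ket{1_j}+2\ket{5_j}}{\sqrt5},\qquad j=H,V,
\end{equation}
where $\ket{k_j}$ has $k$ photons of polarization $j$. Outputs with different $j$ are orthogonal. Outputs with equal $j$ and $\varphi\ne\varphi'$ have overlap $\omega(1+4\omega^4)/5$. This vanishes, because either $\omega=0$, or $\omega=(1\pm i)/2$ and $\omega^4=-1/4$. The eight outputs are thus orthonormal, and Fred can read $\varphi$ without disturbing the qubit.

Fred then measures the qubit in Bob's basis and flips the result with probability $e$, using randomness shared with Eve. Call the result $o$. Whenever he reports a click, he sets $r_\beta=o\oplus b$.

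\begin{proof}[Proof of Theorem~\ref{thm:1}]
Fred reports a click with probability $\eta$. He sets the other parity to $o\oplus k$, where $k$ is a fresh uniform bit shared with Eve. This parity is uniform and independent of the users' remaining data, so their distribution is the honest one. When Bob announces his basis and the Bell state, Eve removes $k$ and obtains $o$.
\end{proof}

With private Bell states, Fred can signal only through the click pattern. Eve can ease his task by measuring some photons herself in the basis $Z$. Fred hides these measurements by not clicking when Bob chooses $X$, as in the detection loophole \cite{Acin16}. To keep the signalling invisible we use a secret random codebook, as in steganography \cite{Wang08}.

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:2}]
Eve and Fred mark each round in advance, independently with probability $1-\eta$. In a marked round, Eve measures the photon in the basis $Z$ before applying Eq.~\eqref{eq:code}. Put $t=x/(1+x)$ and $u=x/(2+x)$. Fred will click with the following probability $\kappa$:
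\begin{equation}
\begin{array}{c|cc}
 &\beta=Z&\beta=X\\ \hline
\text{marked}&t&0\\
\text{unmarked}&u&1
\end{array}
\end{equation}
By Eq.~\eqref{eq:stat}, the average is $\eta$ in both bases. A marked round clicks only in the basis $Z$, where Eve's measurement does not change the statistics and tells her $o$. A single round therefore has the honest distribution. Define
\[
\nu=\Pr[\text{unmarked and click}],\qquad \chi=\mathbb E\,h(\kappa),
\]
where the expectation is over the mark and Bob's basis.

Fix $\Delta>0$. Divide the rounds into blocks of length $L=\lfloor\sqrt n\rfloor$, and let $k=\lfloor L[\chi-\Delta]_+\rfloor$. For every block and every $k$-bit message, Eve and Fred share a codeword. A codeword prescribes a click or no click for each round and each value of $\beta$. Given the marks, all entries of all codewords are independent and prescribe a click with probability $\kappa$.

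The message for a block consists of the first $k$ outcomes of the unmarked clicked rounds of the preceding block, padded with zeros if necessary. The first block uses the zero message. Fred clicks as the message's codeword prescribes, and he draws the unused parity at random.

Conditioned on everything in earlier blocks, the message is fixed, while the current marks and codewords are fresh. The rounds of the current block are therefore independent and honestly distributed. By induction, so are all $n$ rounds.

Let $W$ denote Eve's data, including the marks, the codewords and Bob's announcements. She decodes a block by looking for the codeword that produces the announced pattern. A given wrong codeword produces it with probability equal to a product of $L$ factors $\kappa$ or $1-\kappa$. By Chebyshev's inequality, this product is at most $2^{-L(\chi-\Delta/2)}$ with probability tending to one. A union bound shows that her error probability tends to zero. By Fano's inequality, each message then has entropy $o(L)$ given $W$.

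The number of unmarked clicks in a block is binomial with mean $L\nu$. The expected number that do not fit in the message is thus at most $[L\nu-k]_++\sqrt L$. The last two blocks hold at most $2L$ bits. The string $O$ of Bob's outcomes therefore satisfies
\begin{equation}\label{eq:HO}
H(O|W)\le n[\nu-\chi]_++n\Delta+o(n).
\end{equation}

Let $D_A$ and $D_B$ be the users' complete data. Given $O$ and $W$, the rest of $D_B$ is independent of $D_A$, so $I(D_A;D_B|W)\le H(O|W)$. Maurer \cite{Maurer93} proved that keys $K_A,K_B$ obtained by any public discussion with transcript $T$ obey
\[
H(K_A)\le I(D_A;D_B|W)+H(K_A|K_B)+I(K_A;TW).
\]
The abort probability under our attack is the honest one and tends to zero. For secure $\ell$-bit keys, continuity of the entropy then makes $\ell-H(K_A)$ and the last two terms $o(\ell)+O(1)$. Since $\Delta$ is arbitrary, the rate is at most the limit of $[\nu-\chi]_+$.

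As $\gamma\to0$, we have $\nu\to\eta u$ and $\chi\to(1-\eta)h(t)+\eta h(u)$. Now
\begin{align*}
h(t)&=\log(1+x)-t\log x,\\
h(u)&=\log(1+x/2)-u\log x+u .
\end{align*}
Together with Eq.~\eqref{eq:stat}, these give $\nu-\chi\to F(\eta)$.

For arbitrary $\gamma$, mark no rounds and take $\kappa=\eta$ in both bases. The same argument applies with $\nu=\eta$ and $\chi=h(\eta)$.
\end{proof}

\section{Optimality of the attack}
\label{sec:4}

We now prove the lower bound in Eq.~\eqref{eq:main}. The proof follows a R\'enyi entropy round by round, as in Refs.~\cite{Miller16,DFR20}. To account exactly for Fred's signalling, we condition this entropy on the qubits that Alice has not yet measured, as well as on Eve's information. This use of the future as side information is modelled on the Csisz\'ar sum identity \cite{Csiszar78}.

Fix $0<e<1/2$ and put $c_1=1+x/2$ and $c_2=1+x$. A round is a \emph{key round} if both users chose $Z$, and a \emph{test round} if both chose $X$. In a test round they publish $a$ and $o$ and assign the positive penalty
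\begin{equation}
g(a,o)=\begin{cases}
\log c_1-\log(1-e),&o=a,\\
\log c_1-\log e,&o=1-a,\\
\log c_2,&o=\perp .
\end{cases}
\end{equation}
Let $n_Z$ be the number of key rounds that clicked. They compute the score
\begin{equation}
G=n_Z\log x-\Lambda\sum_{\text{tests}}g(a,o),\qquad\Lambda=\frac{(1-\gamma)^2}{\gamma^2},
\end{equation}
and abort unless $G\ge G_0$, a preset threshold.

Alice's raw key consists of her bits in the clicked key rounds, padded with zeros to length $n$. She sends a $\lambda$-bit syndrome and a $v$-bit random linear hash of it. Bob corrects his string and announces whether the hash agrees. If it does, both apply a public, uniformly random linear map to $\ell$ bits. Otherwise they abort.

\begin{proposition}\label{prop}
There is a constant $C$, depending only on $x$ and $e$, such that for $0<\gamma\le1/2$ this protocol is $\varepsilon$-secure with
\begin{equation}\label{eq:eps}
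\varepsilon=2^{-v}+2^{-\gamma^3(G_0-C\gamma n-\lambda-v-1-\ell)} .
\end{equation}
\end{proposition}

The lower bound follows from this proposition. Take $\gamma=n^{-1/4}$. The honest score has mean $n(1-\gamma)^2[F(\eta)-\eta h(e)]$ and variance $O(n/\gamma^2)=o(n^2)$. For small $\Delta>0$ choose, up to rounding,
\begin{align*}
G_0&=n[F(\eta)-\eta h(e)-\Delta],\\
\lambda&=n[\eta h(e)+\Delta],\qquad v=n\Delta,\\
\ell&=n[F(\eta)-2\eta h(e)-4\Delta].
\end{align*}
An honest run passes the test by Chebyshev's inequality, and a random linear syndrome of this length corrects its errors, both with probability tending to one. Also $\varepsilon\to0$. For a noiseless implementation, run the same protocol with a small parameter $e>0$. The mean score is then no smaller, and we let $e\to0$.

We turn to the proof of the proposition. Let $0<\theta\le1/2$, $\alpha=1/(1-\theta)$ and $\delta=\alpha-1$. For positive operators define
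\begin{align}
Q(\rho\|\xi)&=\tr\big(\xi^{-\theta/2}\rho\,\xi^{-\theta/2}\big)^\alpha,\\
P(\rho\|\xi)&=\tr\rho^{1+\theta}\xi^{-\theta}.
\end{align}
Inverses are taken on the support, and both quantities are infinite unless the support of $\xi$ contains that of $\rho$. They are the trace functionals of the sandwiched and Petz R\'enyi divergences. We use the following standard facts \cite{Tomamichel16,Bhatia97}.
\begin{enumerate}
\item[(i)] $Q$ and $P$ are additive over direct sums and do not increase when one channel acts on both arguments. In particular, $P(\sum_j\rho_j\|\sum_j\xi_j)\le\sum_jP(\rho_j\|\xi_j)$.
\item[(ii)] $Q(\rho\|\xi')\le Q(\rho\|\xi)$ if $\xi'\ge\xi$.
\item[(iii)] $\sum_jQ(\rho_j\|\xi)\le Q(\sum_j\rho_j\|\xi)$.
\item[(iv)] The map $y\mapsto y^r$ is operator monotone for $0<r\le1$. For a contraction $V$, we have $Vy^rV^\dagger\le(VyV^\dagger)^r$ if $0<r\le1$, and the reverse inequality if $1\le r\le2$.
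\item[(v)] $\tr(y^{1/2}My^{1/2})^\alpha\le\tr y^\alpha M^\alpha$ for $y,M\ge0$ (the Araki--Lieb--Thirring inequality).
\end{enumerate}

For a finite family $\rho=(\rho_w)$ of positive operators, write $Q(\rho\|\xi)=\sum_wQ(\rho_w\|\xi)$ and
\begin{equation}
N(\rho)=\inf_\xi\,(\tr\xi)^\theta\,Q(\rho\|\xi)^{1-\theta}.
\end{equation}
The expression being minimized is unchanged by rescaling $\xi$, and $N$ is homogeneous of degree one in $\rho$. For a normalized classical-quantum state, $N=2^{-\theta H_\alpha}$, where $H_\alpha$ is the sandwiched conditional entropy of the label $w$. For any families $\rho^d$ and operators $\xi_d$, H\"older's inequality gives
\begin{equation}\label{eq:holder}
\sum_dN(\rho^d)\le\Big(\sum_d\tr\xi_d\Big)^{\theta}\Big(\sum_dQ(\rho^d\|\xi_d)\Big)^{1-\theta}.
\end{equation}
Suppose that $\rho_w=\sum_{d=1}^D\rho_w^d$ with positive terms. Taking all $\xi_d$ equal to $\xi$ and using (iii), we get
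\begin{equation}\label{eq:leak}
\sum_dN(\rho^d)\le D^\theta N(\rho).
\end{equation}
The same bound holds if a subsystem is also measured in a basis $\{\ket j\}$ and the sum runs over $(d,j)$. To see this, use the operators $\bra j\xi\ket j$ and (i).

Now consider one round. Let the $\rho_w$ act on Alice's qubit $A$ and a further system, with $N(\rho)=1$. Fred's action for the input $\beta$ splits each of them into positive parts, $\rho_w=\sum_o\rho^\beta_{w,o}$, where $o\in\{0,1,\perp\}$. The splitting may depend arbitrarily on $w$, which is how his memory enters. Let $\ket z$ be the $Z$ basis of $A$, let $\Pi_0,\Pi_1$ be its $X$ projectors, and let $\X(\cdot)=\sum_j\Pi_j(\cdot)\Pi_j$. Define
\begin{align*}
N_{\rm click}&=N\big((\bra z\rho^Z_{w,0}+\rho^Z_{w,1}\ket z)_{w,z}\big),\\
N_{{\rm loss},z}&=N\big((\bra z\rho^Z_{w,\perp}\ket z)_w\big),\\
N_{j,o}&=N\big((\Pi_j\rho^X_{w,o}\Pi_j)_w\big).
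\end{align*}
In the first line Alice's bit joins the secret label, and in the other two it is public. Below, the constants in $O(\cdot)$ depend only on $x$ and $e$.

\begin{lemma}\label{lem}
There is a probability distribution $p(j,o)$ such that, with $\bar g=\sum_{j,o}p(j,o)g(j,o)$,
\begin{align}
x^\theta N_{\rm click}+\sum_zN_{{\rm loss},z}&\le1+\theta\bar g\ln2+O(\theta^2),\label{eq:key}\\
N_{j,o}&\le p(j,o)+O(\sqrt\theta).\label{eq:test}
\end{align}
\end{lemma}

\begin{proof}
\emph{The distribution $p$.} Minimize $Q(\rho\|\xi)$ over states $\xi$. By (i), we may restrict $\xi$ to the support of $\sum_w\rho_w$. There $Q$ diverges as $\xi$ becomes singular, so the minimum, which equals $1$, is attained at an interior point $\xi$. Put $y_w=\xi^{-\theta/2}\rho_w\xi^{-\theta/2}$.

As a function of $J=\xi^{-\theta}$, we have $Q=\sum_w\tr(\rho_w^{1/2}J\rho_w^{1/2})^\alpha$, with gradient $\alpha J^{-1/2}(\sum_wy_w^\alpha)J^{-1/2}$. The constraint $\tr J^{-1/\theta}=1$ has gradient proportional to $J^{-1/2}\xi J^{-1/2}$. The two gradients are parallel, and $\sum_w\tr y_w^\alpha=1$. This gives the known fixed-point equation \cite{Hayashi16}
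\begin{equation}\label{eq:fix}
\sum_wy_w^\alpha=\xi .
\end{equation}
Put $y_{w,o}=\xi^{-\theta/2}\rho^X_{w,o}\xi^{-\theta/2}$ and
\begin{equation}
\xi_o=\sum_wy_w^{\delta/2}y_{w,o}\,y_w^{\delta/2},\qquad p(j,o)=\tr\Pi_j\xi_o .
\end{equation}
By Eq.~\eqref{eq:fix}, $\sum_o\xi_o=\xi$, so $p$ is a probability distribution.

\emph{Key rounds.} Let $\sigma=\X(\xi_0+\xi_1)$ and
\begin{equation}
\tilde\xi=\frac{\sigma}{c_1}+\frac{\xi_\perp}{c_2},\qquad
\zeta=\frac{\tr_A\sigma}{2c_1}+\frac{\tr_A\xi_\perp}{c_2}.
\end{equation}
Since $\sigma$ is block diagonal in the $X$ basis, $\bra z\sigma\ket z=\tr_A\sigma/2$. Together with the definitions of $c_1$ and $c_2$, this gives
\begin{equation}
\bra z\tilde\xi\ket z\le\zeta,\qquad \tr\tilde\xi+x\tr\zeta=1 .
\end{equation}
Bound $N_{\rm click}$ using the operator $\zeta$, and $N_{{\rm loss},z}$ using $\bra z\tilde\xi\ket z$. The prefactors are $(x\tr\zeta)^\theta$ and $(\tr\bra z\tilde\xi\ket z)^\theta$, whose bases sum to one. Apply H\"older's inequality. Then replace $\zeta$ by $\bra z\tilde\xi\ket z$ using (ii), add up Fred's outcomes using (iii), and remove Alice's measurement using (i). The result is
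\begin{equation}\label{eq:k1}
x^\theta N_{\rm click}+\sum_zN_{{\rm loss},z}\le Q(\rho\|\tilde\xi)^{1-\theta}.
\end{equation}
Fred's behaviour in key rounds has dropped out of the right-hand side.

Every positive $y$ satisfies $y\le2\X(y)$, so $\xi\le(2+x)\tilde\xi$. By (iv), the operator $M=\xi^{\theta/2}\tilde\xi^{-\theta}\xi^{\theta/2}$ obeys $M\le(2+x)^\theta$. Using (v) and Eq.~\eqref{eq:fix},
\begin{align}
Q(\rho\|\tilde\xi)&=\sum_w\tr\big(y_w^{1/2}My_w^{1/2}\big)^\alpha\le\tr\xi M^\alpha\nonumber\\
&\le(2+x)^{\theta\delta}\,P(\xi\|\tilde\xi).\label{eq:k2}
\end{align}
The prefactor is $1+O(\theta^2)$. By (i),
\begin{equation}\label{eq:k3}
P(\xi\|\tilde\xi)\le c_1^\theta\sum_{o=0,1}P\big(\xi_o\|\X(\xi_o)\big)+c_2^\theta\tr\xi_\perp .
\end{equation}
For any positive $y$,
\begin{equation}\label{eq:pure}
P\big(y\|\X(y)\big)\le(\tr y)^\theta\sum_j(\tr\Pi_jy)^{1-\theta}.
\end{equation}
Indeed, equality holds when $y$ has rank one, and the general case follows by purifying $y$ and using (i).

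Uniformly in $r\in[0,1]$, we have $r^{1-\theta}\le r-\theta r\ln r+O(\theta^2)$, because $\sqrt r\ln^2r$ is bounded. Hence, for $o=0,1$ with $p(o)=\tr\xi_o>0$,
\[
P\big(\xi_o\|\X(\xi_o)\big)\le p(o)\big[1+\theta\,h\big(p(0|o)\big)\ln2+O(\theta^2)\big].
\]
The entropy here is at most the cross entropy with the distribution that gives weight $1-e$ to $j=o$. Equation~\eqref{eq:k3} therefore yields $P(\xi\|\tilde\xi)\le1+\theta\bar g\ln2+O(\theta^2)$. Insert this into Eqs.~\eqref{eq:k2} and \eqref{eq:k1}. The resulting bound on $Q$ is at least one, so the exponent $1-\theta$ can be dropped. This proves Eq.~\eqref{eq:key}.

\emph{Test rounds.} Let $V_j=(\Pi_j\xi\Pi_j)^{-\theta/2}\Pi_j\xi^{\theta/2}$. By (iv), $V_jV_j^\dagger\le1$. Using (iv) again,
\begin{align*}
q(j,o)&:=\sum_wQ\big(\Pi_j\rho^X_{w,o}\Pi_j\,\big\|\,\Pi_j\xi\Pi_j\big)\\
&=\sum_w\tr\big(V_jy_{w,o}V_j^\dagger\big)^\alpha\le\sum_w\big\|V_jy_{w,o}^{\alpha/2}\big\|_2^2,
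\end{align*}
where $\|\cdot\|_2$ is the Hilbert--Schmidt norm. On the other hand, $p(j,o)=\sum_w\|\Pi_jy_w^{\delta/2}y_{w,o}^{1/2}\|_2^2$. The triangle inequality gives $\sqrt{q(j,o)}\le\sqrt{p(j,o)}+d_1+d_2$, where
\begin{align*}
d_1^2&=\sum_w\big\|y_{w,o}^{\alpha/2}-y_w^{\delta/2}y_{w,o}^{1/2}\big\|_2^2,\\
d_2^2&=\tr\,(V_j-\Pi_j)\,\xi_o\,(V_j-\Pi_j)^\dagger .
\end{align*}

To bound $d_1^2$, sum it over all three values of $o$ and expand the square. Since $y_{w,o}\le y_w$, (iv) gives $\tr y_w^{\delta/2}y_{w,o}^{1+\delta/2}\ge\tr y_{w,o}^\alpha$. Therefore
\[
d_1^2\le\sum_w\Big(\tr y_w^\alpha-\sum_o\tr y_{w,o}^\alpha\Big)\le1-3^{-\delta}.
\]
The last step uses the convexity of $y\mapsto\tr y^\alpha$ and Eq.~\eqref{eq:fix}.

To bound $d_2^2$, replace $\xi_o$ by $\xi$ and sum over $j$. By (iv), $\Pi_j\xi^{1+\theta/2}\Pi_j\ge(\Pi_j\xi\Pi_j)^{1+\theta/2}$, so $\tr V_j\xi\Pi_j\ge\tr\Pi_j\xi$. Also $\sum_j\tr V_j\xi V_j^\dagger=P(\xi\|\X(\xi))\le2^\theta$ by Eq.~\eqref{eq:pure}. Hence $d_2^2\le2^\theta-1$.

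It follows that $q(j,o)\le p(j,o)+O(\sqrt\theta)$. Finally, $N_{j,o}\le q(j,o)^{1-\theta}\le q(j,o)+\theta$ by the weighted arithmetic-geometric mean inequality. This proves Eq.~\eqref{eq:test}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop}]
Alice's preparation is equivalent to measuring half of a maximally entangled pair. Eve receives nothing from Bob's laboratory during the $n$ rounds, so all her operations can be performed first. We may thus start from an arbitrary state of Alice's qubits $A_1,\dots,A_n$, Eve's system $E$, and the contents of Bob's laboratory. In round $i$, fresh bases are drawn, Alice measures $A_i$, and an instrument that depends on Bob's basis acts in his laboratory and outputs $o_i$.

Let $\tau$ be a record of the first $i$ rounds. It contains both bases and the click flag of every round, the outcome $o$ of every round that is not a key round, and Alice's bit in every round that is not a clicked key round. This includes everything the users announce before error correction, and we give all of it to Eve. Let $w$ be Alice's remaining bits so far. Let $\rho^\tau_w$ be the subnormalized state of $A_{i+1}\cdots A_nE$ for the event $(\tau,w)$, and let $G(\tau)$ be the score so far. Set $\theta=\gamma^3$ and
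\begin{equation}
\Phi_i=\sum_\tau2^{\theta G(\tau)}N(\rho^\tau).
\end{equation}
Initially the family is a single state, and choosing $\xi$ equal to it shows that $\Phi_0\le1$.

We bound the factor by which one term of $\Phi_i$ grows in the next round. By homogeneity we may normalize $N(\rho^\tau)=1$ and average over the bases. In a key round, the factor is the left-hand side of Eq.~\eqref{eq:key}. If the bases differ, it is at most $3^\theta$ by Eq.~\eqref{eq:leak}.

In a test round, put $m=2^{-\theta\Lambda\max g}$, so that $0\le2^{-\theta\Lambda g}-m=O(\theta\Lambda)$. Equation~\eqref{eq:leak} gives $\sum_{j,o}N_{j,o}\le3^\theta$. With Eq.~\eqref{eq:test}, the factor is
\begin{align*}
&m\sum_{j,o}N_{j,o}+\sum_{j,o}\big(2^{-\theta\Lambda g(j,o)}-m\big)N_{j,o}\\
&\quad\le\sum_{j,o}p(j,o)\,2^{-\theta\Lambda g(j,o)}+O(\theta+\theta^{3/2}\Lambda)\\
&\quad\le1-\theta\Lambda\bar g\ln2+O(\theta+\theta^{3/2}\Lambda+\theta^2\Lambda^2).
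\end{align*}
Key rounds have probability $(1-\gamma)^2$, test rounds have probability $\gamma^2$, and $\gamma^2\Lambda=(1-\gamma)^2$. The terms in $\bar g$ therefore cancel in the average, leaving
\[
1+O\big(\theta\gamma+\theta^{3/2}+\theta^2/\gamma^2\big)=1+O(\theta\gamma).
\]
Hence $\Phi_n\le2^{C\theta\gamma n}$ for a constant $C$, and
\begin{equation}\label{eq:acc}
\sum_{\tau:\,G(\tau)\ge G_0}N(\rho^\tau)\le2^{-\theta(G_0-C\gamma n)} .
\end{equation}

For fixed public seeds, the syndrome, the verification hash and Bob's verdict take at most $2^{\lambda+v+1}$ values. By Eq.~\eqref{eq:leak}, adding them to $\tau$ multiplies the bound \eqref{eq:acc} by at most $2^{\theta(\lambda+v+1)}$.

We now use Dupuis's theorem \cite{Dupuis23}. For $1<\alpha\le2$ and a family of hash functions to $\ell$ bits with collision probability $2^{-\ell}$, it states that
\[
\mathbb E\,\big\|\rho_{KE}-2^{-\ell}I_K\otimes\rho_E\big\|_1\le2^{2/\alpha-1}\,2^{\theta(\ell-H_\alpha)} .
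\]
By homogeneity, each accepted record contributes at most $2^{\theta\ell}N(\rho^\tau)$ to the trace distance between Alice's key and a uniform key independent of Eve. Summing over these records gives the second term of Eq.~\eqref{eq:eps}. The first term bounds the probability that different strings pass verification.
\end{proof}

\section{Discussion}
\label{sec:5}

The exact rate can be compared with a simpler estimate. At zero error rate, the tests certify $\eta$ bits of entropy per round. Subtracting $1-\eta$ for the discarded bits and $h(\eta)$ for the click pattern suggests the rate $2\eta-1-h(\eta)$, which vanishes near $82.9\%$. The gain of Theorem~\ref{thm:2} over this estimate is numerically small, but it closes the gap to the attack. Interception and signalling compete for the same losses, and the estimate charges for them separately.

No statistical test on the users' data can detect our attacks, and better detectors help only when the total loss is below about $0.84$~dB. Bob does better by keeping the click pattern private and treating losses in error correction, which is secure down to an efficiency of about $50\%$ \cite{Masini24}. Our upper bounds apply only when the whole pattern is published.

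At higher loss, Bob could limit the incoming light or place some trust in the BSM, as Qi suggests. It has been argued that ideal optics and four identical detectors expose blinding through double clicks \cite{Qi15,Boaron16}. The attacks of Ref.~\cite{Sajeed16} avoid double clicks by using detector mismatch or imperfect optics. A short calculation shows that neither is needed, and that two photons suffice.

Suppose all of Bob's optics are ideal. Suppose each detector is isolated and memoryless, ignores a single photon, and clicks on two photons with probability $3\eta\le1$. Eve applies the universal cloner \cite{Buzek96},
\begin{equation}
\ket\psi\mapsto\sqrt{\tfrac23}\sum_{j=0,1}\Pi_{\rm sym}\big(\ket\psi\ket j\big)\otimes\ket j_E ,
\end{equation}
where $\Pi_{\rm sym}$ projects onto the symmetric subspace. She sends both clones to Bob in the signal mode.

A single photon reaches a given detector with amplitude $\langle\phi|\psi\rangle/\sqrt2$, up to a phase, where $\ket\phi$ is the real BB84 state that Bob would infer from its click. When both clones reach that detector, Eve is therefore left with the unnormalized state $\langle\phi|\psi\rangle\ket\phi_E/\sqrt6$. The detector clicks with probability $\eta|\langle\phi|\psi\rangle|^2/2$, which is the honest value, and double clicks never occur. Once Bob announces his basis, Eve measures $\ket\phi_E$ and learns his bit. Thus, for $\eta\le1/3$, even a limit of two photons per pulse is insufficient unless the detector response is characterized.

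Our exact rate concerns zero error rate and strongly biased bases. With noise, the bounds in Eq.~\eqref{eq:main} differ by at most $2\eta h(e)$. If $\gamma$ is also optimized, the best threshold lies between $\eta_*$ and the positive root of $h(\eta)=\eta$, about $77.3\%$. We have not determined its value. The security proof also assumes a single-photon source and a device that answers round by round and is not reused.

In summary, DDI-QKD with public Bell states and a fully untrusted BSM yields no key at any efficiency. With private Bell states, the efficient protocol has the exact noiseless rate $[F(\eta)]_+$, and a coded version of Qi's timing channel combined with partial interception is an optimal attack.

\begin{thebibliography}{99}
\bibitem{BB84} C. H. Bennett and G. Brassard, in \emph{Proc. IEEE Int. Conf. on Computers, Systems and Signal Processing} (Bangalore, 1984), p.~175.
\bibitem{Lydersen10} L. Lydersen \emph{et al.}, Nat. Photonics \textbf{4}, 686 (2010).
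\bibitem{Lo12} H.-K. Lo, M. Curty, and B. Qi, Phys. Rev. Lett. \textbf{108}, 130503 (2012).
\bibitem{Gonzalez15} P. Gonz\'alez \emph{et al.}, Phys. Rev. A \textbf{92}, 022337 (2015).
\bibitem{Lim14} C. C. W. Lim \emph{et al.}, Appl. Phys. Lett. \textbf{105}, 221112 (2014).
\bibitem{Cao14} W.-F. Cao \emph{et al.}, arXiv:1410.2928.
\bibitem{Qi15} B. Qi, Phys. Rev. A \textbf{91}, 020303(R) (2015); arXiv:1410.3685.
\bibitem{Barrett13} J. Barrett, R. Colbeck, and A. Kent, Phys. Rev. Lett. \textbf{110}, 010503 (2013).
\bibitem{Boaron16} A. Boaron \emph{et al.}, J. Appl. Phys. \textbf{120}, 063101 (2016).
\bibitem{Sajeed16} S. Sajeed, A. Huang, S. Sun, F. Xu, V. Makarov, and M. Curty, Phys. Rev. Lett. \textbf{117}, 250505 (2016).
\bibitem{Branciard12} C. Branciard, E. G. Cavalcanti, S. P. Walborn, V. Scarani, and H. M. Wiseman, Phys. Rev. A \textbf{85}, 010301(R) (2012).
\bibitem{Lobo26} E. P. Lobo, M. Balanz\'o-Juand\'o, and S. Pironio, arXiv:2605.16151.
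\bibitem{Mothsara26} M. Mothsara \emph{et al.}, arXiv:2607.08709, Appendix B.
\bibitem{DFR20} F. Dupuis, O. Fawzi, and R. Renner, Commun. Math. Phys. \textbf{379}, 867 (2020).
\bibitem{Sandfuchs23} M. Sandfuchs and R. Wolf, arXiv:2306.07364.
\bibitem{Masini24} M. Masini and S. Sarkar, arXiv:2403.11850.
\bibitem{Bluhm26} A. Bluhm, G. Ko{\ss}mann, M. Sandfuchs, R. Schwonnek, G. Viola, and R. Wolf, arXiv:2608.25915.
\bibitem{Memory26} \emph{Device-independent quantum key distribution secure against memory effects}, arXiv:2612.45487.
\bibitem{Lo05} H.-K. Lo, H. F. Chau, and M. Ardehali, J. Cryptol. \textbf{18}, 133 (2005).
\bibitem{Acin16} A. Ac\'in, D. Cavalcanti, E. Passaro, S. Pironio, and P. Skrzypczyk, Phys. Rev. A \textbf{93}, 012319 (2016).
\bibitem{Wang08} Y. Wang and P. Moulin, IEEE Trans. Inf. Theory \textbf{54}, 2706 (2008).
\bibitem{Maurer93} U. M. Maurer, IEEE Trans. Inf. Theory \textbf{39}, 733 (1993).
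\bibitem{Miller16} C. A. Miller and Y. Shi, J. ACM \textbf{63}, 33 (2016).
\bibitem{Csiszar78} I. Csisz\'ar and J. K\"orner, IEEE Trans. Inf. Theory \textbf{24}, 339 (1978).
\bibitem{Tomamichel16} M. Tomamichel, \emph{Quantum Information Processing with Finite Resources} (Springer, 2016).
\bibitem{Bhatia97} R. Bhatia, \emph{Matrix Analysis} (Springer, 1997).
\bibitem{Hayashi16} M. Hayashi and M. Tomamichel, J. Math. Phys. \textbf{57}, 102201 (2016).
\bibitem{Dupuis23} F. Dupuis, \emph{Privacy amplification and decoupling without smoothing}, arXiv:2105.05342.
\bibitem{Buzek96} V. Bu\v{z}ek and M. Hillery, Phys. Rev. A \textbf{54}, 1844 (1996).
\end{thebibliography}

\end{document}
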